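\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\It}{It}
\DeclareMathOperator{\Log}{Log}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title[Infinitely many holes]{Infinitely many holes in the set of Littlewood roots and in Thurston's Master Teapot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the closure of the set of roots of polynomials with coefficients $\pm1$ has infinitely many holes, and that holes accumulate at each of its non-real points of modulus less than $1/\sqrt2$. The same is true of the Thurston set, and every horizontal slice of Thurston's Master Teapot above height $1$ also has infinitely many holes. It follows that neither the Thurston set nor the Master Teapot is semilocally simply connected.
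\end{abstract}

\maketitle

\section{Introduction}

The \emph{Littlewood set} is the compact set
\[\LL:=\overline{\{z\in\C : z\text{ is a root of a polynomial with all coefficients in }\{1,-1\}\}}.\]
It has a counterpart in one-dimensional dynamics, introduced by Thurston \cite{Thurston}. Call $\lambda$ a \emph{growth rate} if $\log\lambda$ is the topological entropy of a unimodal interval map with periodic critical point. The \emph{Master Teapot} is
\[\Upsilon:=\overline{\{(z,\lambda)\in\C\times\R : \lambda\text{ is a growth rate and }z\text{ is a Galois conjugate of }\lambda\}},\]
and the \emph{Thurston set} $\Omega$ is the image of $\Upsilon$ under $(z,\lambda)\mapsto z$. Tiozzo \cite{Tiozzo} proved that $\Omega$ and $\LL$ agree in the open unit disk $\D$. For pictures and for the geometry of these sets, see \cite{BCD,Bousch,BDLW,CKW,LW,MY,SP,Wu}.

Both $\LL$ and $\Omega$ are connected and locally connected \cite{Bousch,Tiozzo}, and each surrounds a large hole containing the origin. Calegari, Koch and Walker \cite{CKW} found a second hole by certifying a loop with a computer. To our knowledge, it has remained open whether there are infinitely many. We show that there are, and that holes appear in every neighborhood of every non-real point of $\LL$ of modulus less than $1/\sqrt2$. No step of the proof relies on a computer.

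\begin{definition}\
\begin{enumerate}
\item A \emph{hole} of a compact set $K\subset\C$ is a bounded component of $\C\setminus K$.
\item A point $z\in K$ is a \emph{limit of holes} of $K$ if every neighborhood of $z$ contains a hole of $K$.
\item For $\lambda\in(1,2]$, the \emph{slice} of height $\lambda$ is $\Xi_\lambda:=\{z\in\C:(z,\lambda)\in\Upsilon\}$.
\end{enumerate}
\end{definition}

A set that contains a limit of holes clearly has infinitely many holes. We can now state the main result.

\begin{mainthm}\label{t:main}
Every non-real point $z\in\LL$ with $|z|<1/\sqrt2$ is a limit of holes of $\LL$ and of $\Omega$. Such points exist, so $\LL$ and $\Omega$ each have infinitely many holes.
\end{mainthm}

Inside $\D$, the Thurston set is the top slice of the Master Teapot. The lower slices are smaller, so a loop in the top slice need not survive in them. Nevertheless:

\begin{mainthm}\label{t:slices}
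For every $\lambda\in(1,2]$, the slice $\Xi_\lambda$ has infinitely many holes contained in $\D$. If $\sqrt2<\lambda<2$, then $i/\sqrt2$ and $-i/\sqrt2$ are limits of holes of $\Xi_\lambda$.
\end{mainthm}

\begin{remark}
Theorem \ref{t:main} fails for real points. Barnsley and Harrington \cite{BH} showed that near $\pm1/2$ a set containing $\LL\cap\D$ lies in the real axis.
\end{remark}

\begin{remark}
More is known when the coefficient $0$ is allowed. Let $\mathcal M$ be the closure in $\D$ of the set of nonzero roots of polynomials with coefficients in $\{-1,0,1\}$. (In this context $\LL\cap\D$ is usually called $\mathcal M_0$.) Bandt \cite{Bandt} found a hole in $\mathcal M$ away from the origin, and Calegari, Koch and Walker \cite{CKW} found infinitely many. Espigule \cite{Espigule} obtained infinitely many holes in the connectedness loci of collinear systems with more maps. These results do not pass to $\LL$, because different holes of $\mathcal M$ may lie in the same hole of $\LL$. Moreover, the nested loops of \cite{CKW} are built from interior points of $\mathcal M$, whereas $\LL$ has no interior in the disk of Theorem \ref{t:main} (Proposition \ref{p:area}).
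\end{remark}

\begin{remark}
The proof runs as follows. Near a suitable polynomial root $r$, the set $\LL$ contains small, slightly distorted copies of the set $A=\{\sum\pm r^n\}$. An algebraic identity gives two such copies that have two points in common, and whose scales differ by the factor
\[s=\frac{1-r^M}{1+r^M}.\]
If the two copies enclosed nothing, a certain logarithm, defined off $A$, would be compatible with multiplication by $s$. As $M$ varies, these multiplications let us walk once around the origin in small steps, and no logarithm is compatible with that.

Several ingredients are due to others. The observation that a polynomial root joins two neighboring pieces of the zero set underlies the connectivity proofs of Bousch \cite{Bousch}; see also Odlyzko and Poonen \cite{OP}. The local resemblance between zero sets and sets such as $A$ is studied in \cite{Solomyak,CKW,BCD,MY}. Polynomial roots serve as base points in the study of the interior of $\mathcal M$ in \cite{SX,Kewarth}. The new steps are the construction of the pair of copies and the argument with logarithms. For Theorem \ref{t:slices} we also need the description of the slices by Lindsey and Wu \cite{LW}.
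\end{remark}

Theorem \ref{t:main} has the following consequence for homotopy and homology.

\begin{mainthm}\label{t:loops}
Neither $\Omega$ nor $\Upsilon$ is semilocally simply connected, and the first singular homology group of each has infinite rank.
\end{mainthm}

Calegari, Koch and Walker conjectured that every non-real boundary point of $\mathcal M$ is a limit of holes. Theorem \ref{t:main} proves the corresponding statement for $\LL$ in the disk $|z|<1/\sqrt2$. Our method does not reach the rest of the boundary.

\begin{question}
Is every non-real point $z\in\partial\LL$ with $1/\sqrt2\le|z|<1$ a limit of holes?
\end{question}

The remaining sections are arranged in this way.

\S\ref{s:prelim}: \textbf{Preliminaries} fixes notation and states the results we quote.

\S\ref{s:area}: \textbf{Sets of zero area} shows that a zero set has no area inside a critical circle.

\S\ref{s:renewing}: \textbf{Renewing families} introduces the families of power series to which our method applies.

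\S\ref{s:separating}: \textbf{Separating sets of zeros} proves Theorem \ref{t:separating}, on which all three main theorems rest.

\S\ref{s:top}: \textbf{Holes in the Thurston set} deduces Theorem \ref{t:main}.

\S\ref{s:slices}: \textbf{Holes in the slices} finds a renewing family for each height between $\sqrt2$ and $2$ and proves Theorem \ref{t:slices}.

\S\ref{s:loops}: \textbf{Small essential loops} proves Theorem \ref{t:loops}.

\section{Preliminaries}\label{s:prelim}

\subsection{Words and power series}
Unless they are called \emph{binary}, words and sequences have letters in $\{1,-1\}$. A word is finite and may be empty. A sequence is infinite, and the set of sequences has the product topology. We identify a word $v=v_0\dots v_{n-1}$, of length $|v|=n$, with the polynomial $v(z)=\sum v_iz^i$, and a sequence $t$ with the power series $t(z)=\sum t_iz^i$. Convergence of coefficients implies locally uniform convergence on $\D$.

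We write $-v$ for $v$ with all signs changed, $v\cdot t$ for concatenation, and $v^j$ for the concatenation of $j\le\infty$ copies of $v$. Thus
\[(v\cdot t)(z)=v(z)+z^{|v|}t(z),\qquad v^\infty(z)=\frac{v(z)}{1-z^{|v|}}.\]
For a nonempty set $F$ of sequences, let $N_n(F)$ be the number of prefixes of length $n$ of elements of $F$, and put
\[\gamma(F):=\limsup_{n\to\infty}N_n(F)^{1/n},\qquad Z(F):=\{z\in\D:t(z)=0\text{ for some }t\in F\}.\]
Let $T_0$ be the set of all sequences, so that $\gamma(T_0)=2$. Then
\begin{equation}\label{eq:same}
Z(T_0)=\LL\cap\D=\Omega\cap\D=\Xi_2\cap\D.
\end{equation}
The first equality follows from compactness and Hurwitz's theorem. The second is proved in \cite{Tiozzo}, and the third follows from the Persistence Theorem of \cite{BDLW}.

\begin{lemma}\label{l:mod2}
A word of odd length has only simple roots. Two words of lengths $n$ and $n+1$, with $n\ge1$, have no common root.
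\end{lemma}

\begin{proof}
Modulo $2$, a word of length $n$ equals $(z^n-1)/(z-1)$. Over $\mathbb F_2$ this polynomial is squarefree if $n$ is odd, and it is always coprime to $(z^{n+1}-1)/(z-1)$. A repeated or common root is an algebraic integer, and its minimal polynomial would reduce to a repeated or common factor.
\end{proof}

\subsection{Separation and logarithms}
We write $\Log$ for the principal logarithm. Note that $|\Log(1+u)|<1$ for $|u|\le1/2$.

A compact set $C\subset\C$ is \emph{separating} if $\C\setminus C$ is disconnected. We will use the following classical fact: if $C$ is not separating, then every complex affine function with no zero on $C$ has a continuous logarithm on $C$. Indeed, its zero can be joined to infinity by a simple polygonal ray that misses $C$, and the complement of this ray is simply connected.

\begin{lemma}\label{l:hole}
Let $K\subset\C$ be compact and let $U$ be an open disk. If $K\cap U$ has empty interior and contains a separating compact set $C$, then $U$ contains a hole of $K$.
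\end{lemma}

\begin{proof}
Let $W$ be a bounded component of $\C\setminus C$. The set $\C\setminus U$ is connected and unbounded and misses $C$, so $W\subset U$. Since $W$ is open, it contains a point $y\notin K$. The component of $y$ in $\C\setminus K$ lies in $W$.
\end{proof}

\subsection{Kneading theory and slices}
This subsection is needed only for Theorem \ref{t:slices}. Binary words and sequences have letters in $\{0,1\}$. For two distinct binary sequences, or binary words of the same length, consider the first place where they differ. In the \emph{twisted lexicographic order} $\le_E$, the smaller one is the one with a $0$ in that place if the common prefix has an even number of $1$s, and the one with a $1$ in that place otherwise.

For $\lambda\in(1,2]$, let $f_\lambda(x)=\min(\lambda x,2-\lambda x)$ on $[0,1]$, and put $I_0=[0,1/\lambda]$ and $I_1=[1/\lambda,1]$. A \emph{code} of a point $x$ is a binary word or sequence $w_1w_2\dots$ with $f_\lambda^{i-1}(x)\in I_{w_i}$ for each $i$. Let $\It_\lambda$ be the least infinite code of the point $1$. It is strictly increasing in $\lambda$ \cite{MT}, and $\It_{\sqrt2}=101^\infty$.

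A binary word $w=w_1\dots w_n$ is \emph{admissible} if it begins with $10$, has an even number of $1$s, and no shift of $w^\infty$ exceeds $w^\infty$. For such a word, set
\[Q_w(z):=\sum_{i=0}^{n-1}(-1)^{w_1+\dots+w_i}z^{n-1-i}.\]
The Parry polynomial of $w$, in the sense of \cite{BDLW,LW}, is $(z-1)Q_w(z)$. Let
\[Y_\lambda:=\D\cap\overline{\{z:Q_w(z)=0\text{ for some admissible }w\text{ with }w^\infty\le_E\It_\lambda\}}.\]
These sets increase with $\lambda$.

\begin{theorem}[Lindsey--Wu {\cite[\S\S1, 3, 4]{LW}}]\label{t:LW}\
\begin{enumerate}
\item We have $\Xi_2\cap\D=Y_2$, and $\Xi_\lambda\cap\D=\bigcap_{\lambda<\lambda'\le2}Y_{\lambda'}$ for $1<\lambda<2$.
\item The substitution $\mathfrak D:1\mapsto10,\ 0\mapsto11$ preserves $\le_E$ and admissibility. It satisfies $\mathfrak D(\It_\lambda)=\It_{\sqrt\lambda}$ and $Q_{\mathfrak D(w)}(z)=(z-1)Q_w(z^2)$.
\end{enumerate}
\end{theorem}

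\section{Sets of zero area}\label{s:area}

In this section we record a covering estimate of a standard kind. It supplies the hypothesis of empty interior in Lemma \ref{l:hole}.

\begin{proposition}\label{p:area}
Let $F$ be a nonempty set of sequences.
\begin{enumerate}
\item If $\gamma(F)|r|^2<1$, then $\{t(r):t\in F\}$ has zero area.
\item The set $\{z\in Z(F):\gamma(F)|z|^2<1\}$ has zero area.
\end{enumerate}
\end{proposition}

\begin{proof}
The set in (1) is covered by $N_n(F)$ disks of radius $|r|^n/(1-|r|)$, whose total area tends to $0$.

For (2), fix $\rho>0$ with $\gamma(F)\rho^2<1$. For $m\ge0$ and $\eta>0$, let $E_{m,\eta}$ be the set of $z$ with $|z|\le\rho$ for which some $t_z\in F$ satisfies
\[t_z^{(m)}(z)=0,\qquad|t_z^{(m+1)}(z)|\ge\eta.\]
Every zero has finite multiplicity, so countably many of these sets cover $Z(F)\cap\{|z|\le\rho\}$. It therefore suffices to show that each has zero area.

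The derivatives of order $m+2$ of all sequences are uniformly bounded on $|z|\le\rho$. Hence there is $\delta>0$ such that
\[|t_z^{(m)}(y)|\ge\tfrac12\eta|y-z|\qquad\text{for all }y,z\in E_{m,\eta}\text{ with }|y-z|\le\delta.\]
If, in addition, $t_y$ and $t_z$ have the same first $n$ letters, then
\[|t_z^{(m)}(y)|=|t_z^{(m)}(y)-t_y^{(m)}(y)|=O(n^m\rho^n).\]
So any subset of $E_{m,\eta}$ of diameter at most $\delta$ is covered by $N_n(F)$ sets of diameter $O(n^m\rho^n)$. Finally, $N_n(F)n^{2m}\rho^{2n}\to0$.
\end{proof}

\section{Renewing families}\label{s:renewing}

Here we isolate the property of $T_0$ that our argument uses. A reader interested only in Theorem \ref{t:main} may take $T=T_0$, for which every word is a node.

\begin{definition}\label{d:renewing}
Let $T$ be a nonempty closed set of sequences with $T=-T$. For a word $v$, the \emph{cylinder} $[v]$ is the set of elements of $T$ that begin with $v$. A word $\tau$ is a \emph{node} if its two \emph{halves} $[\tau\cdot1]$ and $[\tau\cdot(-1)]$ are both nonempty. We call $T$ \emph{renewing} if
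\begin{enumerate}
\item $\tau\cdot t\in T$ for every node $\tau$ and every $t\in T$, and
\item there are nodes of lengths $n$ and $n+1$ for some $n\ge1$.
\end{enumerate}
\end{definition}

The empty word is always a node. For the rest of this section, $T$ is renewing.

\begin{lemma}\label{l:nodes}
Negatives and finite concatenations of nodes are nodes, and infinite concatenations of nonempty nodes belong to $T$. Every $t\in T$ has arbitrarily long prefixes that are nodes.
\end{lemma}

\begin{proof}
The first sentence follows from $T=-T$, condition (1), and the fact that $T$ is closed. For the second, suppose that $\tau$ is the longest node that is a prefix of $t$. Choose a nonempty node $e$, with its sign chosen so that $\tau\cdot e^\infty$ and $t$ have the same first $|\tau|+1$ letters. If these two elements of $T$ are equal, then the node $\tau\cdot e$ is a prefix of $t$. If they differ, then their longest common prefix is a node. Both cases contradict the choice of $\tau$.
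\end{proof}

The next lemma is the combinatorial core of the connectivity arguments in \cite{Bousch,OP}.

\begin{lemma}\label{l:glue}
Let $\varphi:[v]\to2\pi i\Z$ be continuous. Suppose that for every node $\tau$ beginning with $v$, the function $\varphi$ takes a common value on the two halves of $\tau$. Then $\varphi$ is constant.
\end{lemma}

\begin{proof}
By compactness, there is $n\ge|v|$ such that $\varphi$ is constant on each cylinder of length $n$ in $[v]$. Suppose $n>|v|$, and let $\tau$ be a word of length $n-1$ beginning with $v$. If $\tau$ is not a node, then $[\tau]$ is itself a cylinder of length $n$. If $\tau$ is a node, then the constants on its two halves agree. So $n$ can be replaced by $n-1$, and we conclude by induction.
\end{proof}

\begin{lemma}\label{l:root}
Let $z_0\in Z(T)$ be non-real. Every neighborhood of $z_0$ contains a simple root $r$ of a nonempty node $p$ such that $r^{|p|}\notin\R$.
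\end{lemma}

\begin{proof}
Let $U\subset\D\setminus\R$ be an open disk about $z_0$, and let $t\in T$ vanish at $z_0$. Take a long prefix of $t$ that is a node. If its length is even, append a node of odd length. By Hurwitz's theorem, we obtain in this way a node $q$ of odd length with a root $r_0\in U$. This root is simple by Lemma \ref{l:mod2}.

Let $\alpha=\arg r_0$, and let $e$ and $e'$ be nodes of consecutive lengths. We have $|\sin\alpha|\le|\sin m\alpha|+|\sin(m+1)\alpha|$ for all $m$. So for each $j$ we can choose $p_j\in\{q^j\cdot e,\ q^j\cdot e'\}$ with
\[|\sin(|p_j|\alpha)|\ge\tfrac12|\sin\alpha|>0.\]
Near $r_0$, the nodes $p_j$ converge exponentially fast to $q^\infty$, which has a simple zero at $r_0$. Thus for large $j$ the node $p_j$ has a simple root $r_j\in U$, and $r_j\to r_0$ exponentially fast. Since $|p_j|=O(j)$, we get $(r_j/r_0)^{|p_j|}\to1$. Hence $r_j^{|p_j|}\notin\R$ for large $j$.
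\end{proof}

\section{Separating sets of zeros}\label{s:separating}

This section is devoted to the following theorem.

\begin{theorem}\label{t:separating}
Let $T$ be renewing, and let $z_0\in Z(T)$ be non-real with $\gamma(T)|z_0|^2<1$. Then every neighborhood $U$ of $z_0$ contains a separating compact subset of $Z(T)$.
\end{theorem}

We may assume that $U$ is open and that $\gamma(T)|z|^2<1$ on $U$. Fix $p$ and $r\in U$ as in Lemma \ref{l:root}, and put
\[N:=|p|,\qquad A:=\{t(r):t\in T\}.\]
The set $A$ is compact, it contains $p^\infty(r)=0$, and it has zero area by Proposition \ref{p:area}. By Lemma \ref{l:mod2} and Definition \ref{d:renewing}(2), there is a nonempty node $e$ with $e(r)\ne0$. Put
\[t_*:=e^N\cdot p^\infty,\qquad a:=t_*(r)=e(r)\,\frac{1-r^{N|e|}}{1-r^{|e|}}\ne0.\]

\subsection{Two copies of $A$ with two common points}\label{ss:copies}
Fix an integer $j\ge|e|$, and put
\[M:=jN,\qquad b:=p^j,\qquad c:=e^N\cdot p^{j-|e|}.\]
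Both $b$ and $c$ are nodes of length $M$. The point $r$ is a simple root of $b$, and $c$ is a prefix of $t_*$. For $v\in\{b,c\}$ and $\eps\in\{1,-1\}$, let $v_\eps:=(v\cdot(\eps v))^\infty\in T$, so that
\begin{equation}\label{eq:twist}
v_\eps(z)=\frac{v(z)}{1-\eps z^M}.
\end{equation}
Let $\pi_{k,\eps}:=(b\cdot(\eps b))^k$, which is a node of length $2Mk$. For $t\in T$ we have $\pi_{k,\eps}\cdot t\in T$, and
\begin{equation}\label{eq:series}
(\pi_{k,\eps}\cdot t)(z)=\frac{(1-z^{2Mk})\,b(z)}{1-\eps z^M}+z^{2Mk}t(z).
\end{equation}
Choose a closed disk $B\subset U$, centered at $r$, in which $b$ has no other root.

\begin{lemma}\label{l:copies}
For all large $k$, all $t\in T$ and both signs $\eps$, the series \eqref{eq:series} has exactly one zero $\zeta_{k,\eps}(t)$ in $B$. The maps $\zeta_{k,\eps}:T\to Z(T)\cap B$ are continuous and have the following properties.
\begin{enumerate}
\item Uniformly in $t\in T$,
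\[\lim_{k\to\infty}-b'(r)\,r^{-2Mk}\bigl(\zeta_{k,\eps}(t)-r\bigr)=(1-\eps r^M)\,t(r).\]
\item $\zeta_{k,1}(b_1)=\zeta_{k,-1}(b_{-1})=r$ and $\zeta_{k,1}(c_1)=\zeta_{k,-1}(c_{-1})$.
\item If $\tau$ is a node and $w=\pi_{k,\eps}\cdot\tau$, then $\zeta_{k,\eps}(\tau\cdot w^\infty)=\zeta_{k,\eps}(\tau\cdot(-w)^\infty)$. In particular, $\zeta_{k,\eps}$ takes a common value on the two halves of every node.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=\max_B|z|<1$. On $B$, the series \eqref{eq:series} differs from $b_\eps$ by $O(\rho^{2Mk})$, uniformly in $t$. The only zero of $b_\eps$ in $B$ is the simple zero $r$. Rouch\'e's theorem therefore gives a unique zero $\zeta=\zeta_{k,\eps}(t)$, which depends continuously on $t$ and satisfies $\zeta-r=O(\rho^{2Mk})$. In particular $(\zeta/r)^{2Mk}\to1$ uniformly. Now (1) follows from the equation
\[(1-\zeta^{2Mk})\,b(\zeta)=-\zeta^{2Mk}(1-\eps\zeta^M)\,t(\zeta),\]
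since $b(\zeta)=(\zeta-r)(b'(r)+o(1))$.

For $v\in\{b,c\}$, equations \eqref{eq:twist} and \eqref{eq:series} give
\[(\pi_{k,\eps}\cdot v_\eps)(z)=\frac{(1-z^{2Mk})\,b(z)+z^{2Mk}v(z)}{1-\eps z^M}.\]
The numerator does not depend on $\eps$, and for $v=b$ it vanishes at $r$. This proves (2).

The two series in (3) are $w^\infty$ and $w\cdot(-w)^\infty$. The zero of the first in $B$ is a root of $w$, so it is also a zero of the second.
\end{proof}

\subsection{Branches}
The next definition does not involve $j$.

\begin{definition}
Let $x\in\C\setminus A$. A \emph{branch at $x$} is a continuous function $\theta:T\to\C$ such that
\begin{enumerate}
\item $\exp\theta(t)=1-t(r)/x$ for all $t\in T$,
\item $\theta(p^\infty)=0$, and
\item $\theta(\tau\cdot p^\infty)=\theta(\tau\cdot(-p)^\infty)$ for every node $\tau$.
\end{enumerate}
\end{definition}

Note that the two sequences in (3) lie in different halves of $\tau$, and that both take the value $\tau(r)$ at $r$.

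\begin{lemma}\label{l:branch}\
\begin{enumerate}
\item There is at most one branch at $x$. We denote it by $\theta_x$.
\item The set of $x$ at which a branch exists is open, and $x\mapsto\theta_x(t_*)$ is continuous on it.
\item There is a prefix $v$ of $t_*$ such that $|\theta_x(t)-\theta_x(t_*)|<1$ whenever $t\in[v]$, $|x|\le|a|/2$, and $\theta_x$ exists.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{l:glue} to the difference of two branches. For (2), observe that if $y$ is close to $x$, then
\[t\mapsto\theta_x(t)+\Log\frac{1-t(r)/y}{1-t(r)/x}\]
is a branch at $y$.

For (3), choose $v$ so long that $|t(r)-a|\le|a|/4$ on $[v]$. If $|x|\le|a|/2$, then $(t(r)-x)/(a-x)$ is within $1/2$ of $1$ for $t\in[v]$. Lemma \ref{l:glue} applies to the function
\[t\mapsto\theta_x(t)-\theta_x(t_*)-\Log\frac{t(r)-x}{a-x}\]
on $[v]$. This function vanishes at $t_*$, so it vanishes identically.
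\end{proof}

The two copies of $A$ now give a relation between branches at different points. Put
\[s_j:=\frac{1-r^{jN}}{1+r^{jN}}.\]

\begin{lemma}\label{l:key}
Suppose that no compact subset of $Z(T)\cap U$ is separating. Let $j\ge|e|$, and let $c_1$ and $c_{-1}$ be as in \S\ref{ss:copies}. If neither $x$ nor $s_jx$ lies in $A$, then branches exist at both points, and
\[\theta_x(c_1)=\theta_{s_jx}(c_{-1}).\]
\end{lemma}

\begin{proof}
Put $x_1=x$ and $x_{-1}=s_jx$. The number $X=(1-\eps r^M)x_\eps$ is nonzero and does not depend on $\eps$. Consider the affine function
\[h_k(z):=1+\frac{b'(r)\,r^{-2Mk}}{X}\,(z-r),\]
and put $g_{k,\eps}:=h_k\circ\zeta_{k,\eps}$. By Lemma \ref{l:copies}(1), the functions $g_{k,\eps}$ converge uniformly on $T$ to
\[g_\eps(t):=1-t(r)/x_\eps,\]
which has no zero. So for large $k$, the function $h_k$ has no zero on the compact set
\[C_k:=\zeta_{k,1}(T)\cup\zeta_{k,-1}(T)\subset Z(T)\cap U.\]
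As $C_k$ is not separating, $h_k$ has a continuous logarithm $L_k$ on $C_k$. We normalize it by $L_k(r)=0$ and put $\ell_{k,\eps}:=L_k\circ\zeta_{k,\eps}$.

\medskip
\emph{Step 1: passing to a limit.} Choose $n$ such that, for all large $k$ and both signs $\eps$, the ratio $g_{k,\eps}(t)/g_{k,\eps}(t')$ is within $1/2$ of $1$ whenever $t$ and $t'$ lie in the same cylinder of length $n$. For such $t$ and $t'$ we have
\begin{equation}\label{eq:local}
\ell_{k,\eps}(t)-\ell_{k,\eps}(t')=\Log\frac{g_{k,\eps}(t)}{g_{k,\eps}(t')}.
\end{equation}
Indeed, for fixed $t'$, the difference of the two sides is continuous in $t$, lies in $2\pi i\Z$, and depends only on $\zeta_{k,\eps}(t)$. By Lemmas \ref{l:copies}(3) and \ref{l:glue} it is constant on the cylinder, and it vanishes at $t=t'$.

By \eqref{eq:local}, the image under $\ell_{k,\eps}$ of a cylinder of length $n$ has diameter at most $1$. The images of the two halves of a node intersect, again by Lemma \ref{l:copies}(3). By downward induction on the length of the cylinder, $\ell_{k,\eps}(T)$ has diameter at most $2^n$. It also contains $0$, so the functions $\ell_{k,\eps}$ are uniformly bounded.

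Pass to a subsequence of $k$ along which, for both signs, $\ell_{k,\eps}$ converges at one point of each nonempty cylinder of length $n$. By \eqref{eq:local}, it then converges uniformly on $T$ to a continuous function $\ell_\eps$ with $\exp\ell_\eps=g_\eps$. Lemma \ref{l:copies}(2) gives
\begin{equation}\label{eq:pins}
\ell_1(b_1)=\ell_{-1}(b_{-1})=0,\qquad\ell_1(c_1)=\ell_{-1}(c_{-1}).
\end{equation}
For a fixed node $\tau$, the sequence $(\pi_{k,\eps}\cdot\tau)^\infty$ tends to $b_\eps$ as $k\to\infty$. Hence Lemma \ref{l:copies}(3) gives
\begin{equation}\label{eq:limitglue}
\ell_\eps(\tau\cdot b_\eps)=\ell_\eps(\tau\cdot(-b_\eps))\qquad\text{for every node }\tau.
\end{equation}

\medskip
\emph{Step 2: the limits are branches.} Since $b_1=p^\infty$, equations \eqref{eq:pins} and \eqref{eq:limitglue} show that $\ell_1$ is a branch at $x_1$.

For $\eps=-1$, let $m(\tau)$ be the common value in \eqref{eq:limitglue}. The identities
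\[b_{-1}=b\cdot(-b_{-1}),\qquad-b_{-1}=(-b)\cdot b_{-1}\]
show that $m(\tau)=m(\tau\cdot b)=m(\tau\cdot(-b))$. Iterating, we get
\[m(\tau)=\ell_{-1}(\tau\cdot b^i\cdot b_{-1})=\ell_{-1}(\tau\cdot(-b)^i\cdot b_{-1})\qquad\text{for all }i\ge1.\]
Letting $i\to\infty$ gives $m(\tau)=\ell_{-1}(\tau\cdot p^\infty)=\ell_{-1}(\tau\cdot(-p)^\infty)$. For the empty node this value is $0$, by \eqref{eq:pins}. So $\ell_{-1}$ is a branch at $x_{-1}$. The required relation is now the second part of \eqref{eq:pins}.
\end{proof}

\subsection{Walking around the origin}

\begin{proof}[Proof of Theorem \ref{t:separating}]
Suppose that no compact subset of $Z(T)\cap U$ is separating. Wherever $|x|\le|a|/2$ and $\theta_x$ exists, define
\[\Psi(x):=\theta_x(t_*)-\Log(1-x/a).\]
Then $\exp\Psi(x)=-a/x$. Put $\sigma_j:=\Log s_j$, so that $\sigma_j=-2r^{jN}(1+o(1))$ as $j\to\infty$.

We claim that the following holds for all large $j$. If $x$ and $s_jx$ both lie outside $A$ and have modulus at most $|a|/2$, then
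\begin{equation}\label{eq:step}
\Psi(s_jx)=\Psi(x)-\sigma_j.
\end{equation}
Indeed, $c_1$ and $c_{-1}$ have the same first $jN$ letters as $t_*$, so for large $j$ they lie in the cylinder of Lemma \ref{l:branch}(3). Together with Lemma \ref{l:key}, this gives $|\theta_{s_jx}(t_*)-\theta_x(t_*)|<2$, and hence $|\Psi(s_jx)-\Psi(x)|<4$. Once $|\sigma_j|<1$, the two sides of \eqref{eq:step} differ by an element of $2\pi i\Z$ of modulus less than $5$. This proves the claim.

Let $G$ be the countable multiplicative group generated by the numbers $s_j$. Since $A$ has zero area, there is $x_0$ with $0<|x_0|<|a|/8$ whose orbit $Gx_0$ misses $A$. By Lemma \ref{l:key}, a branch exists at each point of this orbit. By Lemma \ref{l:branch}(2), there is $\delta\in(0,1)$ such that
\begin{equation}\label{eq:continuity}
|\Psi(x_0\exp u)-\Psi(x_0)|<1\qquad\text{for }|u|<\delta.
\end{equation}

We have $\sigma_j\to0$ and $\sigma_{j+1}/\sigma_j\to r^N\notin\R$. So we can choose $j$ such that \eqref{eq:step} holds for $j$ and $j+1$, and the lattice $\Z\sigma_j+\Z\sigma_{j+1}$ tiles the plane by parallelograms of diameter less than $\delta$. Following edges of the parallelograms that meet the segment from $0$ to $2\pi i$, we find lattice points $u_0=0,u_1,\dots,u_m$ with
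\[u_{l+1}-u_l\in\{\pm\sigma_j,\pm\sigma_{j+1}\},\qquad|\operatorname{Re}u_l|<\delta,\qquad|u_m-2\pi i|<\delta.\]
The points $x_0\exp u_l$ lie in $Gx_0$ and have modulus less than $|a|/2$. Applying \eqref{eq:step} at each step, we obtain
\[\Psi(x_0\exp u_m)-\Psi(x_0)=-u_m.\]
The right side has modulus greater than $2\pi-1$. The left side has modulus less than $1$, by \eqref{eq:continuity} with $u=u_m-2\pi i$. This contradiction completes the proof.
\end{proof}

\section{Holes in the Thurston set}\label{s:top}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $z\in\LL$ be non-real with $|z|<1/\sqrt2$, and let $U$ be an open disk about $z$ on which the same inequality holds. By \eqref{eq:same}, both $\LL\cap U$ and $\Omega\cap U$ equal $Z(T_0)\cap U$. This set has zero area by Proposition \ref{p:area}. Since $T_0$ is renewing, it contains a separating compact set by Theorem \ref{t:separating}. Lemma \ref{l:hole} now gives a hole of $\LL$, and one of $\Omega$, inside $U$.

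It remains to exhibit such a point $z$. Consider the sequence
\[1+\frac{z+z^2-z^3}{1-z^3}=\frac{1+z+z^2-2z^3}{1-z^3}.\]
The numerator on the right is positive on $(-\infty,1]$, and the product of its three roots is $1/2$. So it has one real root, which exceeds $1$, and a pair of non-real roots with $|z|^2<1/2$. These two roots belong to $Z(T_0)\subset\LL$.
\end{proof}

\section{Holes in the slices}\label{s:slices}

To apply the same argument to a slice, we need to bound its area and to find a renewing family whose zeros it contains. Both tasks are easier in binary notation.

The \emph{change sequence} of a sequence $t$ is the binary sequence $d(t)=d_1d_2\dots$, where $d_i=1$ exactly when $t_{i-1}\ne t_i$. The \emph{change word} of a nonempty word is defined in the same way. From the definition of $Q_w$, we see that
\begin{equation}\label{eq:reverse}
d(Q_w)=w_{n-1}w_{n-2}\dots w_1\qquad\text{for }w=w_1\dots w_n.
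\end{equation}

\subsection{The area of a slice}

\begin{proposition}\label{p:slicearea}
For $\lambda\in(1,2]$, the set $\{z\in\Xi_\lambda:\lambda|z|^2<1\}$ has zero area.
\end{proposition}

\begin{proof}
For $\lambda=2$, use \eqref{eq:same} and Proposition \ref{p:area}. Otherwise, fix a transcendental $\kappa\in(\lambda,2)$. Let $\mathcal W_n$ be the set of binary words of length $n$ that occur in some binary sequence all of whose shifts, including itself, are $\le_E\It_\kappa$. It is a standard fact of kneading theory that $\#\mathcal W_n\le\kappa^{n+o(n)}$. We recall the reason.

Write $f=f_\kappa$. We first show, by induction on $n$, that each $v\in\mathcal W_n$ is a code of some point. Write $v=v_1v'$, where $v'$ is a code of $y$. It suffices to arrange that $y\in f(I_{v_1})$. If $v_1=0$, this is automatic. If $v_1=1$, then $v'\ge_Eu$, where $1u$ is the prefix of $\It_\kappa$ of length $n$, and $u$ is a code of $f(1)$. If $v'=u$ we may take $y=f(1)$, and otherwise $y\ge f(1)$ because codes respect the order of points. In both cases $y\in[f(1),1]=f(I_1)$.

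Since $\kappa$ is transcendental, the critical point of $f$ is not periodic, so each point has at most two codes of length $n$. The code of length $n$ is constant on the interior of each interval of monotonicity of $f^n$, and there are $\kappa^{n+o(n)}$ such intervals \cite{MS}. This gives the bound.

Let $F$ be the set of sequences whose change sequence satisfies $d_n\dots d_1\in\mathcal W_n$ for every $n$. Then $\gamma(F)\le\kappa$. By Theorem \ref{t:LW}(1), each $z\in\Xi_\lambda\cap\D$ is a limit of roots of polynomials $Q_w$, with $w$ admissible and $w^\infty\le_E\It_\kappa$. Since $Q_w$ divides $Q_{w^i}$, we may assume that the lengths of these words tend to infinity. A subsequence of the polynomials then converges to a sequence $t$ with $t(z)=0$, and $t\in F$ by \eqref{eq:reverse}. Thus $\Xi_\lambda\cap\D\subset Z(F)$. Now apply Proposition \ref{p:area}, and let $\kappa$ decrease to $\lambda$ along a sequence.
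\end{proof}

\subsection{Renewing families in a slice}

\begin{definition}
For $k\ge1$, let $S_k$ be the set of positive integers that are odd or at least $2k$. Let $T_k$ be the set of sequences whose change sequence obeys two rules:
\begin{enumerate}
\item the first $0$, if there is one, is preceded by an odd number of $1$s;
\item the number of $1$s between any two consecutive $0$s belongs to $S_k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:Tk}
For $k\ge1$, the family $T_k$ is renewing, $\gamma(T_k)<2$, and $\pm i/\sqrt2\in Z(T_k)$.
\end{lemma}

\begin{proof}
The set $T_k$ is closed and $T_k=-T_k$. A nonempty word $\tau$ is a node exactly when $d(\tau)\,0$ obeys the two rules. The change words $101^{2k}$ and $101^{2k+1}$ therefore give nodes of consecutive lengths.

Let $\tau$ be a nonempty node and $t\in T_k$. Then $d(\tau\cdot t)=d(\tau)\,x\,d(t)$ for some $x\in\{0,1\}$. If $d(t)=1^\infty$, both rules hold. Otherwise $d(t)$ begins with $1^h0$, with $h$ odd. If $x=0$, the only new run of $1$s to check has length $h\in S_k$. If $x=1$, the last run of $d(\tau)$ is lengthened by the even number $h+1$, which preserves both rules. So $\tau\cdot t\in T_k$, and $T_k$ is renewing.

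The change sequences never contain $00$, so $\gamma(T_k)\le(1+\sqrt5)/2$. Finally, the sequence
\[(1-z)(1+z^2-z^4+z^6-z^8+\cdots)=\frac{(1-z)(1+2z^2)}{1+z^2}\]
has change sequence $1110(10)^\infty$ and vanishes at $\pm i/\sqrt2$.
\end{proof}

The next proof uses a device from \cite{Tiozzo,BDLW,LW}: the beginning of an admissible word controls the height, while its end controls the roots in $\D$.

\begin{proposition}\label{p:contained}
If $\sqrt2<\lambda<2$, then $Z(T_k)\subset\Xi_\lambda$ for all large $k$.
\end{proposition}

\begin{proof}
We use the following consequence of the definition of $\le_E$. If $g$ is even, a binary sequence beginning with $101^g0$ exceeds every binary sequence that begins with
\begin{equation}\label{eq:smaller}
0,\qquad11,\qquad101^{g+1},\qquad\text{or}\qquad101^h0\ \text{ with $h$ odd}.
\end{equation}
Since $\It_\lambda>_E101^\infty$, the sequence $\It_\lambda$ begins with $101^{g_0}0$ for some even $g_0\ge0$. Let $k$ satisfy $2k-2>g_0$.

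Let $t\in T_k$ vanish at $z\in\D$. Its change sequence $d_1d_2\dots$ contains a $0$, because $\pm1/(1+z)$ has no zeros. So it begins with $1^h0$ for some odd $h$. For $m>h$, put
\[w:=1\,0\,1^{2k-2}\,0\,1^{2k}\,d_md_{m-1}\dots d_1\,x,\]
where $x\in\{0,1\}$ makes the number of $1$s even.

Consider the runs of $1$s between consecutive $0$s of $w^\infty$. The run after the first $0$ of each period has length $2k-2$. All the others have lengths in $S_k$. Indeed, the next run has length at least $2k$, and the runs inside $d_m\dots d_1$ obey rule (2). Between two periods there is either one run of length $h+2$, or two runs of lengths $h$ and $1$.

It follows that every shift of $w^\infty$ by a non-multiple of $|w|$ begins as in \eqref{eq:smaller} with $g=2k-2$. Hence $w$ is admissible. Applying \eqref{eq:smaller} with $g=g_0$ gives $w^\infty<_E\It_\lambda$.

By \eqref{eq:reverse}, the first $m+1$ coefficients of $Q_w$ are those of $t$ or those of $-t$. Letting $m\to\infty$, Hurwitz's theorem gives $z\in Y_\lambda$. By Theorem \ref{t:LW}(1), $Y_\lambda\subset\Xi_\lambda$.
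\end{proof}

\subsection{All heights}

\begin{lemma}\label{l:sqrt}
If $1<\lambda\le\sqrt2$, $z\in\D$ and $z^2\in\Xi_{\lambda^2}$, then $z\in\Xi_\lambda$.
\end{lemma}

\begin{proof}
By Theorem \ref{t:LW}(2), $z^2\in Y_\kappa$ implies $z\in Y_{\sqrt\kappa}$. If $\lambda<\sqrt2$, apply this to every $\kappa\in(\lambda^2,2]$. If $\lambda=\sqrt2$, apply it to $\kappa=2$. In both cases $z\in Y_{\lambda'}$ for all $\lambda'>\lambda$, so $z\in\Xi_\lambda$ by Theorem \ref{t:LW}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:slices}]
Choose $m\ge0$ such that $\kappa:=\lambda^{2^m}$ lies in $(\sqrt2,2]$. If $\kappa=2$, let $T=T_0$, and let $z_0$ be one of the non-real points found in \S\ref{s:top}. If $\kappa<2$, let $T=T_k$ with $k$ large, and let $z_0=\pm i/\sqrt2$. By \eqref{eq:same}, Lemma \ref{l:Tk} and Proposition \ref{p:contained}, in both cases $T$ is renewing and
\[z_0\in Z(T)\subset\Xi_\kappa,\qquad\gamma(T)|z_0|^2<1,\qquad\kappa|z_0|^2<1.\]

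Let $z_1^{2^m}=z_0$, so that $\lambda|z_1|^2<1$. Let $U$ be an open disk about $z_1$ on which $\lambda|z|^2<1$. On a small disk $V$ about $z_0$, there is a holomorphic branch $\psi:V\to U$ of the $2^m$-th root. By Theorem \ref{t:separating}, $V$ contains a separating compact set $C\subset\Xi_\kappa\cap\D$.

Let $W$ be a bounded component of $\C\setminus C$. Its closure lies in $V$, so $\psi(W)$ is a bounded open set that misses $\psi(C)$ and has its boundary in $\psi(C)$. Thus $\psi(C)$ is separating. By Lemma \ref{l:sqrt}, applied $m$ times, $\psi(C)\subset\Xi_\lambda\cap U$. Proposition \ref{p:slicearea} and Lemma \ref{l:hole} now give a hole of $\Xi_\lambda$ in $U$.

Hence $z_1\in\D$ is a limit of holes of $\Xi_\lambda$. When $\sqrt2<\lambda<2$, we have $m=0$ and $z_1=\pm i/\sqrt2$.
\end{proof}

\section{Small essential loops}\label{s:loops}

\begin{proof}[Proof of Theorem \ref{t:loops}]
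The set $\Omega$ is a locally connected continuum \cite[Theorem 1.3]{Tiozzo}. So each hole $H$ of $\Omega$ is simply connected, and by Torhorst's theorem its boundary is locally connected \cite[Chapter VI]{Whyburn}. A Riemann map $\D\to H$ therefore extends continuously to $\overline\D$ \cite[Theorem 2.1]{Pommerenke}. Its boundary values form a loop $\alpha_H$ in $\partial H\subset\Omega$. By the argument principle, $\alpha_H$ has winding number $1$ about each point of $H$, and winding number $0$ about each point of any other hole. Consequently, the loops $\alpha_H$ are linearly independent in $H_1(\Omega;\Z)$.

Let $z$ be a point as in Theorem \ref{t:main}. Every neighborhood of $z$ contains infinitely many of the loops $\alpha_H$, which proves both assertions for $\Omega$.

If $\alpha_H$ lies in $\D$, then $\alpha_H\times\{2\}$ is a loop in $\Upsilon$, by \eqref{eq:same}. These loops are linearly independent in $H_1(\Upsilon;\Z)$, because the projection $\Upsilon\to\Omega$ sends them to the loops $\alpha_H$. Every neighborhood of $(z,2)$ contains infinitely many of them, which proves both assertions for $\Upsilon$.
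\end{proof}

\end{document}
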